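\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbf R}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[The threshold in the Frankl--F\"uredi conjecture]{The exact threshold in the Frankl--F\"uredi conjecture on the Littlewood--Offord problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $s-1\le\Delta<\sqrt{(s-1)^2+1}$. Tao and Vu, confirming a conjecture of Frankl and F\"uredi, showed that Erd\H os' bound on the number of signed sums of $n$ vectors in a ball of radius $\Delta$ remains valid in $\R^d$ when $n$ is large in terms of $d$ and $\Delta$. We find how large $n$ has to be. Apart from finitely many pairs $(n,s)$ and the trivial case $n<s$, the bound holds in all dimensions if and only if $n\ge s(s-1)$ for even $s$, or $n\ge s(s-1)-1$ for odd $s$. In each fixed dimension $d\ge2$ the threshold is $(1+o(1))s^2$.
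\end{abstract}

\maketitle

\section{Introduction}

Let $V=\{v_1,\dots,v_n\}$ be a multiset of vectors of length at least one in $\R^d$, and let
$$X_V:=\xi_1v_1+\dots+\xi_nv_n,$$
where the $\xi_j$ are independent uniform signs. The Littlewood--Offord problem \cite{LO} asks for
$$p_d(n,\Delta):=\sup_{V,B}\P(X_V\in B),$$
where $B$ runs over the closed balls of radius $\Delta$. Throughout, $r:=\lfloor\Delta\rfloor$ and $s:=r+1$. We write $F(n,m)$ for $2^{-n}$ times the sum of the $m$ largest coefficients $\binom ni$, with $F(n,0)=0$ and $F(n,m)=1$ for $m>n$.

Equal unit vectors show that $p_d(n,\Delta)\ge F(n,s)$. Erd\H os \cite{Erd} proved that a family of subsets of $\{1,\dots,n\}$ with no chain of $s+1$ sets has at most $2^nF(n,s)$ members. This gives the following bound.

\begin{theorem}[Erd\H os]\label{erdos}
Suppose that, for some unit vector $e$, any $s$ of the numbers $|\langle v_j,e\rangle|$ sum to more than $\Delta$. Then $\P(X_V\in B)\le F(n,s)$. In particular $p_1(n,\Delta)=F(n,s)$.
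\end{theorem}

In higher dimensions, Frankl and F\"uredi \cite{FF} proved that $p_d(n,\Delta)=(1+o(1))F(n,s)$ for fixed $d$ and $\Delta$. The exact formula
\begin{equation}\label{exact}
p_d(n,\Delta)=F(n,s)
\end{equation}
is false in general \cite{Kle2,FF}, but they conjectured it for large $n$ in the range
\begin{equation}\label{range}
s-1\le\Delta<\sqrt{(s-1)^2+1}.
\end{equation}
Kleitman \cite{Kle} had proved \eqref{exact} for $s=1$ and all $n,d$, and the cases $s=2,3$ of the conjecture are in \cite{FF}. The general case was settled in \cite{TV}.

\begin{theorem}[Tao--Vu]\label{taovu}
If \eqref{range} holds and $n$ is sufficiently large depending on $d$ and $\Delta$, then \eqref{exact} holds.
\end{theorem}

The proof in \cite{TV} is an induction on $d$ with $\Delta$ fixed. The value of $n$ that it needs grows with $d$, and also as $\Delta$ approaches the upper end of \eqref{range}. The later work \cite{JK} on general summands and norms also concerns a fixed dimension and scale.

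In this paper we determine the threshold. Put
$$N(s):=\begin{cases}s(s-1)&\text{if $s$ is even,}\\ s(s-1)-1&\text{if $s$ is odd.}\end{cases}$$

\begin{theorem}\label{main}
There are absolute constants $n_0,C$ such that the following holds whenever $\Delta$ satisfies \eqref{range} and $n\ge\max(n_0,s)$.
\begin{itemize}
\item[(i)] If $n\ge N(s)$, then $p_d(n,\Delta)=F(n,s)$ for every $d$.
\item[(ii)] If $n<N(s)$, then $p_d(n,\Delta)>F(n,s)$ for every $d\ge n$.
\item[(iii)] If $s^2/2\le n\le s^2-Cs^{3/2}$, then $p_d(n,\Delta)>F(n,s)$ for every $d\ge2$.
\end{itemize}
\end{theorem}

Thus, for large $s$, the threshold in Hilbert space is exactly $N(s)$, and the threshold in each dimension $d\ge2$ is $s^2-O(s^{3/2})$. We do not compute $n_0$, so the finitely many pairs $s\le n<n_0$ are left undecided.

The next section proves (ii) and (iii) and splits (i) into two cases. When $n$ is much larger than $s^2$, we combine random chains, as in Lubell \cite{Lub}, with two ideas from \cite{TV}: most vectors lie near a line, and the parallelogram law handles an exceptional one. When $n$ has order $s^2$, there are competing configurations whose probability is only $O(s^{-3})$ smaller. Here we use a Berry--Esseen bound with a sharp lattice term to show that a counterexample is close to an integer configuration, and finish with a second moment computation. The proofs of the lemmas occupy the last three sections.

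\subsection*{Notation}
We write $X\ll Y$ or $X=O(Y)$ for $|X|\le CY$. Implied constants are absolute unless indicated. Asymptotic notation refers to $n\to\infty$ along a given sequence of configurations, and constants may then depend on that sequence, except in Section~\ref{sparse}. The letter $c$ denotes small positive constants. The variables $g,g_j$ are independent standard normals, with density $\varphi$ and distribution function $\Phi$, and $\Psi:=2\Phi-1$.

Polynomials in the signs are written in multilinear form, and $\partial_jf$ is the coefficient of $\xi_j$ in $f$. We freely use hypercontractivity: $\|f\|_q\ll_{q,k}\|f\|_2$ if $f$ has degree at most $k$ \cite[Chapter 9]{OD}.

\section{Proof of Theorem \ref{main}}

We begin with the binomial estimates. The function $F(n,m)$ is concave in $m$, and Pascal's rule gives
\begin{equation}\label{pascal}
F(n+1,m)=\tfrac12\big(F(n,m-1)+F(n,m+1)\big).
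\end{equation}
So $F$ is nonincreasing in $n$, and $F(n,m)-F(n+1,m)\ll mn^{-3/2}$.

Let $j\in\{n,n+1\}$ have the parity of $k$, and put $R_j:=\xi_1+\dots+\xi_j$. Then $F(n,k+1)=\P(|R_j|\le k)$. For bounded $x=\ell/\sqrt j$ with $\ell\equiv j\pmod 2$, Stirling's formula gives
$$\P(R_j=\ell)=\frac{2\varphi(x)}{\sqrt j}\Big(1-\frac{x^4-6x^2+3}{12j}+O(j^{-2})\Big).$$
Summing by the midpoint Euler--Maclaurin formula, we get, for bounded $z=(k+1)/\sqrt j$,
\begin{equation}\label{edge}
F(n,k+1)=\Psi(z)+\frac{(z^3-z)\varphi(z)}{6j}+O(j^{-2}).
\end{equation}

\begin{lemma}\label{binom}
Let $r\to\infty$ and $r^2<n\ll r^2$, and put $G(k):=F(k^2+n-r^2,k+1)$. If $n\ge N(s)$, then $G(r)-G(k)\gg r^{-3}$ for $r/2\le k<r$. If $n<N(s)$, then $G(r-1)>G(r)$.
\end{lemma}

\begin{proof}
Let $E$ be the even one of $n-r^2$ and $n-r^2+1$. Then $n\ge N(s)$ if and only if $E\ge r$. By \eqref{edge}, $G(k)=\gamma(k)+O(r^{-4})$, where
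$$\gamma(x):=\Psi(z)+\frac{(z^3-z)\varphi(z)}{6(x^2+E)},\qquad z:=\frac{x+1}{\sqrt{x^2+E}}.$$
On $[r/2,r]$ we have $z'=(E-x)(x^2+E)^{-3/2}$ and $z^2-1\ll(r+|E-x|)/r^2$. Hence
$$\gamma'(x)=2\varphi(z)(x^2+E)^{-3/2}\big((1+o(1))(E-x)+o(1)\big).$$
Both claims follow by integration.
\end{proof}

To prove (ii), suppose first that $s\le n\le r^2$. Then every signed sum of $n$ orthonormal vectors has length at most $r$, whereas $F(n,s)<1$. If $r^2<n<N(s)$, take $n-2r+1$ copies of $e_1$ together with $e_2,\dots,e_{2r}$, where the $e_i$ are orthonormal. The ball of radius $r$ centred at $0$ or at $e_1$, according to parity, has probability at least $G(r-1)$. This exceeds $G(r)=F(n,s)$.

To prove (iii), put $x:=\Delta^2/n$ and $t:=\lfloor\eta(x-1)n\rfloor$, where $\eta>0$ is a small constant. Take $n-t$ copies of $e_1$ and $t$ copies of $e_2$. Let $\psi(u):=\P(g^2\le u)$ and $U:=(\Delta^2-R_t^2)/(n-t)$. By the Berry--Esseen theorem,
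$$\P(|X_V|\le\Delta)=\E\psi(U)+O(1/s),\qquad F(n,s)=\psi(x)+O(1/s).$$
We have $\E U-x=(x-1)t/(n-t)$ and $\E(U-x)^2\ll t^2/n^2$. Taylor's theorem gives $\E\psi(U)-\psi(x)\gg(x-1)^2\gg C^2/s$, which suffices for large $C$.

If (i) failed, there would be a sequence of counterexamples with $n\to\infty$. Along a subsequence, $n/s^2$ would either tend to infinity or stay bounded. So (i) follows from the next two propositions, in which $d$, $\Delta$, $V$ and $B$ may all vary with $n$, subject to \eqref{range}.

\begin{proposition}\label{large}
If $n/s^2\to\infty$, then eventually $\P(X_V\in B)\le F(n,s)$.
\end{proposition}

\begin{proposition}\label{critical}
If $N(s)\le n\ll s^2$, then eventually $\P(X_V\in B)\le F(n,s)$.
\end{proposition}

Both proofs use two lemmas, which are proved in Section~\ref{aux}. The first is a dimension-free estimate in the spirit of \cite{Hal} and \cite[Theorem 1.4]{TV}.

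\begin{lemma}\label{halasz}
Let $|v_j|\ge1$, and let $B$ be a ball of radius at most $\rho$, where $\rho\ge1$. Then $\P(X_V\in B)\ll\rho/\sqrt n$. If $V$ contains $k$ disjoint pairs, each spanning two lines at angle at least $\eta>0$, then $\P(X_V\in B)\ll\rho^2/(\eta k)$.
\end{lemma}

\begin{lemma}\label{slice}
Let $I$ be a set of $M$ indices, with $M$ large, and put $\partial:=\sum_{j\in I}\partial_j$. Let $\ell\equiv M\pmod2$ and $|\ell|\le2\sqrt M$. Use a subscript $\ell$ for conditioning on $\sum_{j\in I}\xi_j=\ell$. If $f$ has degree at most two, then
\begin{itemize}
\item[(a)] $\Var_\ell f\ge\frac12\Var f-O(\|\partial f\|_2^2/M)$;
\item[(b)] $\P_\ell\big(f\ge\E_\ell f+c\sqrt{\Var_\ell f}\big)\ge c$, where $c>0$ is absolute.
\end{itemize}
\end{lemma}

In the same setting $\E_\ell\xi_i\xi_j=(\ell^2-M)/(M^2-M)$ for distinct $i,j\in I$. Hence vectors $u_j$ with $\sum_Iu_j=0$ satisfy
\begin{equation}\label{second}
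\E_\ell\sum_I\xi_ju_j=0,\qquad \E_\ell\Big|\sum_I\xi_ju_j\Big|^2=\frac{M^2-\ell^2}{M(M-1)}\sum_I|u_j|^2 .
\end{equation}

\section{Proof of Proposition \ref{large}}\label{sparse}

Suppose that $\P(X_V\in B)>F(n,s)$ along a sequence with $n/s^2\to\infty$. By Kleitman's theorem $r\ge1$, so $\Delta-r<0.42$. Fix a small absolute constant $\eta>0$.

\subsection*{Choice of a direction}
Since $F(n,s)\gg s/\sqrt n$, Lemma~\ref{halasz} shows that a maximal family of disjoint pairs at angle at least $\eta/4$ has $o(n)$ members. So there is a unit vector $e_0$ such that all but $o(n)$ of the $v_j$ make an angle at most $\eta/4$ with $\R e_0$. Let $I$ be the set of indices for which this angle is at most $\eta$, and let $M:=|I|=n-o(n)$.

Change signs so that $\langle v_j,e_0\rangle>0$ on $I$, and let $e$ be the unit vector in the direction of $\sum_Iv_j$. Write $v_j=a_je+w_j$ with $w_j\perp e$, changing signs outside $I$ so that all $a_j\ge0$. Then $\sum_Iw_j=0$, and $a_j\ge\cos2\eta\ge1-2\eta^2$ on $I$. Put
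$$T:=\sum_{j=1}^n|w_j|^2,\quad T_I:=\sum_I|w_j|^2,\quad\beta:=\frac1M\sum_I(1-a_j)_+,\quad\omega:=\min(s,T/s).$$
Theorem~\ref{erdos} shows that $T>0$.

We have $n-M\ll_\eta T$. Indeed, if the angle between $e$ and $e_0$ is at most $\eta/2$, then $|w_j|\gg\eta$ for all $j\notin I$. Otherwise $|w_j|\gg\eta$ for all but $o(n)$ indices. Also $\beta\le\min(2\eta^2,T_I/M)$. Since $s^2=o(n)$, these bounds give
\begin{equation}\label{small}
s\beta\ll\eta^2\omega,\qquad s(n-M)/n=o(\omega).
\end{equation}

\subsection*{A random chain}
Order $I$ at random, and choose the signs outside $I$ at random. For $0\le i\le M$, let $x_i$ be the signed sum in which exactly the first $i$ elements of $I$ have positive sign. Call $i$ \emph{central} if $|i-M/2|\le M^{2/3}$, and let $K$ count the central $i$ with $x_i\in B$. Then
$$\P(X_V\in B)=\E\sum_i2^{-M}\binom Mi1_{x_i\in B}\le\E F(M,K)+o(1/n).$$
By concavity, $F(M,K)\le F(M,s)+b(K-s)$, where $b:=F(M,s)-F(M,s-1)\asymp n^{-1/2}$. By \eqref{pascal} and \eqref{small}, $F(M,s)-F(n,s)=o(\omega/\sqrt n)$. Therefore
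\begin{equation}\label{EK}
\E K\ge s-o(1+\omega).
\end{equation}

If $K\ge1$, let $i_1,i_2$ be the first and last central indices with $x_i\in B$. Let $\zeta$ be the sum of $(1-a_j)_+$ over the $2s$ steps following $i_1$, and set $\zeta=0$ if $K=0$. Given the chain up to $i_1$, each later step is uniform among at least $M/3$ unused indices. Hence $\E\zeta\le6s\beta$.

Let $y_i$ be the component orthogonal to $e$ of $x_i-x_B$, where $x_B$ is the centre of $B$. Each step raises the $e$-coordinate by $2a_j\ge1$, so $i_2-i_1\le2s$. It follows that if $K\ge1$ and $|y_i|^2\ge Y$ for all central $i$, then
\begin{equation}\label{count}
K-1\le i_2-i_1\le\sqrt{\Delta^2-Y}+\zeta.
\end{equation}
Taking $Y=0$ gives $K\le s+\lfloor0.42+\zeta\rfloor\le s+2\zeta$. Together with \eqref{EK}, this yields
\begin{equation}\label{deficit}
\E(s-K)_+\ll s\beta+o(1+\omega).
\end{equation}

Put $i_0:=\lfloor M/2\rfloor$. Let $\Sigma_k$ be a sum of $k$ vectors sampled without replacement from $(w_j)_{j\in I}$. Then $\Sigma_k/(M-k)$ is a martingale and $\E|\Sigma_k|^2\le kT_I/M$. By Doob's inequality, with probability $1-o(1)$,
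\begin{equation}\label{doob}
|y_i-y_{i_0}|^2\le o(1)\,T_I\quad\text{for all central }i.
\end{equation}
Also $\E|y_{i_0}|^2\ge T$ by \eqref{second}. So Lemma~\ref{slice}(b) gives $\P(|y_{i_0}|^2\ge T)\gg1$.

\subsection*{The case $T\ge1.1$}
With probability $\gg1$ we have both $|y_i|^2\ge0.95T$ for all central $i$ and $\zeta\ll s\beta\ll\eta^2\omega$. Since $\Delta^2-0.95T<r^2-0.04T$, the bound \eqref{count} then gives $K\le s-0.01\omega$, provided $\eta$ is small. As $K$ is an integer, we also get $K\le s-1$. Thus $\E(s-K)_+\gg1+\omega$, which contradicts \eqref{deficit} and \eqref{small} for small $\eta$.

\subsection*{The case $T<1.1$}
By Theorem~\ref{erdos}, some $s$ of the $a_j$ sum to at most $\Delta$. So $\sum_j(1-a_j)_+>0.58$. Let $a_1=1-\delta$ be the least of the $a_j$. Then
$$T\ge\sum_j(1-a_j^2)_+\ge0.58(2-\delta).$$
Hence $\delta>0.1$, and so $1\notin I$.

Write $x_i=x_i'+\xi_1v_1$ and $y_i=y_i'+\xi_1w_1$. Let $K_\pm,\zeta_\pm$ correspond to $\xi_1=\pm1$, and put $T':=T-|w_1|^2\ge T_I$. Arguing as before, with probability $\gg1$ we have \eqref{doob} and
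$$|y'_{i_0}|^2\ge T',\qquad s\zeta_\pm\le o(1)\,T_I.$$
The last bound holds because $s\E\zeta\ll(s^2/n)T_I$. We claim that $\min(K_+,K_-)<s$ on this event. This contradicts \eqref{deficit}, whose right side is now $o(1)$.

If the claim fails, then by \eqref{count} each of the two chains meets $B$, among central indices, in exactly $s$ consecutive ones. Suppose that both blocks are $[i,i+r]$. Put $h:=(x'_{i+r}-x_i')/2$ and $\mu:=(x'_{i+r}+x'_i)/2-x_B$. All four vectors $\mu\pm h\pm v_1$ have length at most $\Delta$. By the parallelogram law,
$$\Delta^2\ge|\mu|^2+|h|^2+|v_1|^2\ge\tfrac12T_I+(r^2-2r\zeta_+)+1\ge r^2+1,$$
contrary to \eqref{range}.

If the blocks differ, let $i$ be the first index in their union and $i'\ge i+s$ the last. For one choice of sign, both $x_i'\pm v_1$ and $x'_{i'}\mp v_1$ lie in $B$. Half their difference has $e$-component at least $s-a_1-o(1)$ and orthogonal component $\mp w_1+o(1)$. Their midpoint is at squared distance at least $T'-o(1)$ from $x_B$. Hence
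$$\Delta^2\ge(r+\delta)^2+T-o(1)\ge r^2+2\delta+0.58(2-\delta)-o(1)>r^2+1,$$
again a contradiction. This proves the proposition.

\section{Proof of Proposition \ref{critical}}\label{crit}

Suppose that the proposition fails along a sequence. Then $r\to\infty$, and we may assume that $\Delta/\sqrt n\to z_*\in(0,1]$. Put $D:=n-\Delta^2$, and note that $D>\Delta-3$.

Let $v_0$ be the centre of $B$, give it a sign $\xi_0$, and put $X:=\sum_{j=0}^n\xi_jv_j$. By symmetry and \eqref{edge},
\begin{equation}\label{hyp}
p:=\P(|X|\le\Delta)=\P(X_V\in B)>F(n,s)=\Psi\Big(\frac{\Delta+1}{\sqrt n}\Big)+O(r^{-2}).
\end{equation}
Sums over $j$ now include $j=0$. Put $\cE:=\sum_j|v_j|^2-n$. The vectors with $|v_j|^2>2$ satisfy $\sum|v_j|^2\le2\cE$.

Let $\sigma^2$ be the top eigenvalue of the covariance matrix of $X$, with unit eigenvector $e$. Write $v_j=a_je+w_j$ with $w_j\perp e$, changing signs so that $a_j\ge0$. Then $\sum a_j^2=\sigma^2$ and $\sum a_jw_j=0$. Put $A:=\sum\xi_ja_j$ and $W:=\sum\xi_jw_j$. We need the following qualitative statement, which is proved in Section~\ref{domsec}.

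\begin{lemma}\label{dominant}
Along a subsequence we have $\sigma\to\infty$, $\cE=o(\sigma^2)$, $\Var|W|^2=o(\sigma^4)$ and $D/\sigma^2\to1-z_*^2$.
\end{lemma}

Define
$$y:=\sqrt{\Delta^2-\E|W|^2}=\sqrt{\sigma^2-D-\cE},\qquad Z:=\frac{|W|^2-\E|W|^2}{2y},$$
$$z:=y/\sigma,\qquad\nu:=\|Z\|_2,\qquad\eps:=(1+\nu^2+\cE)/\sigma^2.$$
Then $z\to z_*$ and $\eps\to0$. Since $2y|A|\le A^2+y^2$, the event $|X|\le\Delta$ implies
\begin{equation}\label{linear}
|A|\le y-Z.
\end{equation}
Put $U:=A+Z$. The variable $-A+Z$ has the same law as $U$, and $\P(Z>y)\ll\eps^2$. Hence
\begin{equation}\label{onesided}
p\le2\P(U\le y)-1+O(\eps^2).
\end{equation}

We study $\chi(t):=\E e^{itU}$ using two lemmas, proved in Section~\ref{fouriersec}. Both hold for any real coefficients $a_j$, with $A=\sum a_j\xi_j$ and $\sigma^2=\sum a_j^2$.

\begin{lemma}\label{ode}
For any real function $f$ of the signs and any real $u$,
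$$\E e^{i(uA+f)}-e^{-\sigma^2u^2/2}\E e^{if}\ll|u|\,\E\Big|\sum a_j\partial_jf\Big|+u^4\sum a_j^4+|u|\sum|a_j|\,\E|\partial_jf|^3 .$$
\end{lemma}

\begin{lemma}\label{decay}
Put $\Theta(t):=\sum\sin^2(a_jt)$. If $Z$ has degree at most two, then for every integer $q\ge1$,
$$\E e^{it(A+Z)}\ll_q\Big(\frac{1+t^2\|Z\|_2^2}{\Theta(t)}\Big)^q .$$
\end{lemma}

\subsection*{A sharp Berry--Esseen bound}
Since $\sum a_jw_j=0$, we have $\sum a_j\partial_jZ=-y^{-1}\sum a_j|w_j|^2\xi_j$. Treating the vectors with $|v_j|^2>2$ separately, we find
\begin{equation}\label{gradient}
\Big\|\sum a_j\partial_jZ\Big\|_2\ll1+\eps^{3/2}\sigma^2,\qquad\sum a_j^4\ll\sigma^2+\eps^2\sigma^4.
\end{equation}
Also $\max a_j^2\le\eps\sigma^2$ and $\sum\|\partial_jZ\|_2^2=2\nu^2$. So Lemma~\ref{ode} gives
\begin{equation}\label{low}
\chi(t)-e^{-\sigma^2t^2/2}\E e^{itZ}\ll(\sigma^2t^2+\sigma^4t^4)(\sigma^{-2}+\eps^{3/2}).
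\end{equation}

Now let $|t|\le\pi-\eps^{0.49}$, and put $\gamma:=(\pi-|t|)/2\pi$. The indices with $a_j>1+\gamma$ contribute at most $\cE/\gamma\le\sigma^2/2$ to $\sum a_j^2$. For the others $|a_jt|\le\pi(1-\gamma)$, so $|\sin(a_jt)|\ge\gamma|a_jt|$. Hence $\Theta(t)\gg\gamma^2\sigma^2t^2$. If also $\sigma|t|\ge\eps^{-0.01}$, then $(1+t^2\nu^2)/\Theta(t)\ll\eps^{0.02}$. By Lemma~\ref{decay},
\begin{equation}\label{mid}
\chi(t)\ll\eps^{10}\qquad\text{for }\eps^{-0.01}/\sigma\le|t|\le\pi-\eps^{0.49}.
\end{equation}

We smooth with Beurling's function \cite{Vaa} (compare \cite{Pra}),
$$\mathcal B(x):=\Big(\frac{\sin\pi x}\pi\Big)^2\Big(\sum_{m\ge0}\frac1{(x-m)^2}-\sum_{m\ge1}\frac1{(x+m)^2}+\frac2x\Big).$$
It has exponential type $2\pi$ and an integrable derivative, it majorizes $\operatorname{sgn}$, and $\int(\mathcal B-\operatorname{sgn})=1$. Put
$$\Omega:=\min(\pi-\eps^{0.49},\eps^{-2}/\sigma),\quad H(x):=\tfrac12\big(1+\mathcal B(\Omega x/2\pi)\big),\quad J:=H-1_{[0,\infty)}.$$
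Then $\int J=\pi/\Omega$, and
\begin{equation}\label{Jbounds}
\frac{1-\cos\Omega x}{1+\Omega^2x^2}\ll J(x)\ll\frac1{1+\Omega^2x^2}.
\end{equation}
These bounds follow from the identity $\sum_{m\in\mathbf Z}(x-m)^{-2}=(\pi/\sin\pi x)^2$ and the inequalities $(x+1)^{-1}<\sum_{m\ge1}(x+m)^{-2}<(x+\frac12)^{-1}$ for $x>0$.

Let $U':=\sigma g+Z$ and $\varrho:=\eps^{0.46}/\sigma+\eps^{1.46}$. Note that $\sigma^{-1}\le\eps^{1/2}$, so $\sigma^{-2}\le\varrho$. The Fourier transform of $H'$ is $O(1)$ and is supported in $[-\Omega,\Omega]$. Hence \eqref{low} and \eqref{mid} give
$$\E H(y-U)-\E H(y-U')\ll\int_{-\Omega}^\Omega|\chi(t)-\E e^{itU'}|\frac{dt}{|t|}\ll\varrho.$$
By Taylor's theorem,
$$\P(U'\le y)=\E\Phi(z-Z/\sigma)=\Phi(z)-\frac{z\varphi(z)\nu^2}{2\sigma^2}+O(\eps^{3/2}).$$

Next we check that $\E J(y-U')=\varphi(z)/\sigma+O(\varrho)$. The density of $y-U'$ at $x$ is $\sigma^{-1}(\varphi(z)+O(\eps^{1/2}+\min(1,|x|/\sigma)))$. If $\Omega=\pi-\eps^{0.49}$, the claim follows by integrating against $J$. If $\Omega=\eps^{-2}/\sigma$, then both $\E J(y-U')$ and $1/\sigma$ are $O(\eps^2)$.

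Put $\cR:=\E J(y-U)\ge0$. Inserting these estimates in \eqref{onesided}, we get
\begin{equation}\label{BE}
p+2\cR\le\Psi\Big(\frac{y+1}\sigma\Big)-\frac{c\nu^2}{\sigma^2}+O(\varrho).
\end{equation}

We compare this with \eqref{hyp}. Let $\zeta(x):=(x+1)/\sqrt{x^2+D}$, so that $\zeta(\Delta)=(\Delta+1)/\sqrt n$ and $\zeta(y)\ge(y+1)/\sigma+c\cE/\sigma^2$. Put $h:=\min(y,\Delta-y)$. Since $D>\Delta-3$,
\begin{equation}\label{zeta}
\zeta(\Delta)-\zeta(y)=\int_y^\Delta\frac{(D-x)\,dx}{(x^2+D)^{3/2}}\ge\frac{ch^2}{\sigma^3}-O(\sigma^{-2}).
\end{equation}
As $\sigma\ll y\le\Delta$, the error in \eqref{hyp} is $O(\sigma^{-2})$. We conclude that
$$\eps+h^2/\sigma^3+\cR\ll\eps^{0.46}/\sigma+\eps^{1.46}.$$
Thus $\eps^{0.54}\ll1/\sigma$, and the left side is $O(\sigma^{-1.85})$. In particular $h\ll\sigma^{0.58}$, which forces $h=\Delta-y$. Consequently
\begin{equation}\label{poly}
\sigma^2\sim n,\qquad\nu^2+\cE\ll r^{0.15},\qquad\E|W|^2\ll r^{1.58},\qquad\cR\ll r^{-1.85},
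\end{equation}
and $\Omega=\pi-\eps^{0.49}$.

\subsection*{Finding a lattice}
Let $\tau(t):=(1-|t|)_+$ and $K(x):=\int\tau(t)e^{itx}\,dt=2(1-\cos x)/x^2$. By \eqref{Jbounds},
$$\E K(U-y)\big(1-\cos\Omega(U-y)\big)\ll\cR.$$
By \eqref{low} and \eqref{mid}, $\E K(U-y)=2\pi\varphi(z)/\sigma+O(r^{-1.8})$. Therefore
\begin{equation}\label{peak}
\operatorname{Re}\int\tau(t-\Omega)\chi(t)e^{-ity}\,dt=\frac{2\pi\varphi(z)}\sigma+O(r^{-1.8}).
\end{equation}
By Lemma~\ref{decay}, there must be some $t_1\in[\Omega-1,\Omega+1]$ with $\Theta(t_1)\le r^{0.16}$.

Since $\sigma^2\sim n$ and $\cE=o(n)$, we have $\sum|a_j^2-1|=o(n)$. So all but $o(n)$ of the $a_j$ are $1+o(1)$, and hence $t_1\to\pi$. Let $m_j\ge0$ be an integer nearest to $a_jt_1/\pi$. Then $m_j=1$ for all but $o(n)$ indices, $\max m_j\ll r^{0.08}$, and $\sum(a_j-\pi m_j/t_1)^2\ll r^{0.16}$.

Choose $\alpha$ so that the numbers $b_j:=a_j-\alpha m_j$ satisfy $\sum m_jb_j=0$. By Pythagoras' theorem, $\sum b_j^2\ll r^{0.16}$ and $\alpha-\pi/t_1\ll r^{-0.92}$. Thus $\alpha\to1$ and $|b_j|\le\frac12+o(1)$. Put
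$$S:=\sum m_j\xi_j,\qquad f:=U-\alpha S=\sum b_j\xi_j+Z,\qquad t_0:=\pi/\alpha.$$
So far we know that $\|f\|_2\ll r^{0.08}$. Our aim is to show that
\begin{equation}\label{tiny}
\|f\|_2\ll r^{-0.2}.
\end{equation}

For $r^{-0.9}\le|u|\le1.1$ we have
$$\Theta(t_0+u)\ge\tfrac12\sum\sin^2(\alpha m_ju)-O\Big(\sum b_j^2\Big)\gg r^{0.2},$$
so $\chi(t_0+u)\ll r^{-10}$. For $|u|\le r^{-0.9}$, write
$$e^{i(t_0+u)U}=e^{i\pi S}e^{i(u\alpha S+t_0f)}e^{iuf},$$
and note that $e^{i\pi S}$ is constant. We apply Lemma~\ref{ode} to $\alpha S$ and $t_0f$. By \eqref{gradient}, the function $\alpha\sum m_j\partial_jf=\sum(a_j-b_j)\partial_jZ$ has norm $O(r^{0.16})$. Also $\sum m_j^4\ll r^{2.16}$ and $\sum m_j\E|\partial_jf|^3\ll r^{0.32}$. Hence
$$\chi(t_0+u)=\chi(t_0)e^{-\sigma^2u^2/2}+O(r^{-0.58}).$$
Substituting in \eqref{peak} gives $|\E e^{it_0f}|=|\chi(t_0)|\ge1-O(r^{-0.4})$.

For a set $P$ of indices, let $f^P$ be obtained from $f$ by resampling the signs in $P$. By Jensen's inequality,
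\begin{equation}\label{resample}
\E\big(1-\cos t_0(f-f^P)\big)\le1-|\E e^{it_0f}|^2\ll r^{-0.4}.
\end{equation}
Use $1-\cos x\ge x^2/2-x^4/24$ and hypercontractivity. It follows that each $\|f-f^P\|_2$ is either $O(r^{-0.2})$ or at least a fixed positive constant.

By \eqref{poly}, $\|\partial_jZ\|_2^2\le y^{-2}|w_j|^2\E|W|^2=o(1)$. So \eqref{resample} with $P=\{j\}$ gives $\cos(2t_0b_j)=1-o(1)$. Since $|2t_0b_j|\le\pi+o(1)$, we get $b_j=o(1)$, uniformly in $j$. Therefore adding one index to $P$ changes $\|f-f^P\|_2$ by $o(1)$. Growing $P$ from the empty set to the full set, we never leave the first alternative. This proves \eqref{tiny}.

\subsection*{The exact bound}
Let $k$ be the largest integer with the parity of $S$ such that $\alpha k\le y+r^{-0.1}$. Then $k\sim r$. By \eqref{linear}, \eqref{tiny} and hypercontractivity,
\begin{equation}\label{window}
\P(|X|\le\Delta,\ |S|>k)\ll r^{-10}.
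\end{equation}
Put $I:=\{j\ge1:m_j=1\}$ and $I_0:=\{j\ge1:m_j=0\}$. Let $L$ consist of the remaining indices, including $0$. Put $M:=|I|$ and $n':=n-|I_0|$. We have $\sum_Lm_j^2\ll1+\cE$. So both $\alpha^2M$ and $\alpha^2n'$ equal $\sigma^2+O(r^{0.16})$, and
\begin{equation}\label{room}
\alpha^2(M-k^2)\ge\sigma^2-y^2-O(r^{0.9})\ge r-o(r).
\end{equation}

Theorem~\ref{erdos} gives $\P(|S|\le k)\le F(n',k+1)$. Since $(k+1)/\sqrt{n'}\le(y+1)/\sigma+o(1/r)$, the estimates \eqref{edge} and \eqref{zeta} show that $F(n',k+1)\le F(n,s)+o(1/r)$. Comparing with \eqref{hyp} and \eqref{window}, we find
$$\P(|S|=k,\ |X|>\Delta)=o(1/r).$$

Fix the signs in $L$ so that this bound holds conditionally. Put $x:=\sum_L\xi_jv_j$, $\ell_0:=-\sum_Lm_j\xi_j\ll r^{0.15}$ and $\ell_\pm:=\ell_0\pm k$. Each of the events $\sum_I\xi_j=\ell_\pm$ has probability $\gg1/r$. Conditionally on either one, therefore, $|X|\le\Delta$ with probability $1-o(1)$. By Lemma~\ref{slice}(b),
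\begin{equation}\label{ends}
\E_{\ell}|X|^2+c\sqrt{\Var_{\ell}|X|^2}\le\Delta^2\qquad\text{for }\ell=\ell_\pm.
\end{equation}

Let $\bar v$ be the mean of the $v_j$ over $I$. Put $u_j:=v_j-\bar v$ and $\kappa:=M^{-1}\sum_I|u_j|^2\ge1-|\bar v|^2$. By \eqref{second},
$$\E_\ell|X|^2\ge|\ell\bar v+x|^2+\frac{M^2-\ell^2}{M-1}\kappa+|I_0|.$$
Averaging over $\ell=\ell_\pm$ and using \eqref{room}, we get
\begin{equation}\label{average}
\frac{\E_{\ell_+}|X|^2+\E_{\ell_-}|X|^2}2\ge k^2+|I_0|+\frac{M^2-Mk^2-\ell_0^2}{M-1}\kappa\ge k^2+|I_0|+(1-o(1))r\kappa.
\end{equation}
Since $\Delta^2<r^2+1$, it follows that $k^2+|I_0|\le r^2$.

If $k<r$, then $n'\ge k^2+n-r^2$, and so $p\le G(k)+O(r^{-10})$. By Lemma~\ref{binom} this is less than $G(r)=F(n,s)$, contrary to \eqref{hyp}.

Hence $k=r$ and $I_0=\emptyset$. Now \eqref{ends} and \eqref{average} give $\kappa\le(1+o(1))/r$ and $\Var_{\ell_\pm}|X|^2\ll1$. On the event $\sum_I\xi_j=\ell_\pm$, the function $|X|^2$ differs by a constant from
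$$f_\pm:=2\sum_{j\in I}\langle\ell_\pm\bar v+x,u_j\rangle\xi_j+\sum_{i,j\in I,\ i\ne j}\langle u_i,u_j\rangle\xi_i\xi_j.$$
Here $\partial f_\pm=-2\sum_I|u_j|^2\xi_j$ has squared norm at most $4M^2\kappa^2\ll M$. So Lemma~\ref{slice}(a) gives $\|f_\pm\|_2\ll1$. Subtracting $f_-$ from $f_+$, we obtain
$$\sum_I\langle\bar v,u_j\rangle^2\ll r^{-2}.$$

Let $e':=\bar v/|\bar v|$. Since $|\bar v|\ge1-(\frac12+o(1))/r$, the Cauchy--Schwarz inequality gives
$$\sum_{j\in P}\langle v_j,e'\rangle\ge|P|-\tfrac12-o(1)\qquad\text{for }P\subset I,\ |P|\le s.$$
Finally, \eqref{poly} shows that $|e'-e|\ll(\E|W|^2/M)^{1/2}\ll r^{-0.2}$ and $|v_j|\ll r^{0.08}$. So $\langle v_j,e'\rangle\ge2-o(1)$ whenever $m_j\ge2$. Thus any $s$ of the numbers $|\langle v_j,e'\rangle|$, $1\le j\le n$, sum to at least $r+\frac12-o(1)>\Delta$. Theorem~\ref{erdos} now contradicts \eqref{hyp}, and the proposition follows.

\section{Proof of Lemma \ref{dominant}}\label{domsec}

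We need a stable version of a known Gaussian inequality. Without the last term, it is a case of \cite[Theorem 2]{RSA}; see also \cite{SB}. The idea of integrating along a contour on which the transform is positive is taken from Tang \cite{Tang}.

\begin{lemma}\label{gauss}
Let $0<z_0\le z\le1$ and $\mu_1\ge\dots\ge\mu_m>0$. Put $\theta:=\sum_{j\ge2}\mu_j^2/\mu_1^2$ and $Q:=\sum\mu_j(g_j^2-z^2)$. Then
$$\P(Q\le0)\le\Psi(z)-c(z_0)\min(1,\theta),\qquad c(z_0)>0.$$
\end{lemma}

\begin{proof}
By continuity we may assume that $z_0\le z<1$. We have $\E e^{wQ/2}=e^{K(w)}$, where
$$K(w):=\sum k(\mu_jw),\qquad k(w):=-\tfrac12\big(\log(1-w)+z^2w\big).$$
The derivative $K'$ has a unique zero $w_0$ on the negative axis, and $\Img K'>0$ in the upper half-plane. So, for fixed $y>0$, the function $\Img K(x+iy)$ increases strictly in $x$ from $-\frac12z^2y\sum\mu_j$ to $\frac12(m\pi-z^2y\sum\mu_j)$.

The zeros of $\Img K$ in the upper half-plane therefore form a curve $\Gamma$. It starts at $w_0$, and its real part tends to $+\infty$ while its imaginary part stays bounded. Along $\Gamma$ the value $u=e^{K(w)}$ decreases strictly from $u_0:=e^{K(w_0)}$ to $0$. Let $\alpha(u)\in(0,\pi)$ be the argument of the corresponding point.

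In any right half-plane, $e^{K(w)}=O(|w|^{-1/2})$ as $w\to\infty$. So we may move the inversion integral to $\Gamma$ and its mirror image:
\begin{equation}\label{area}
\P(Q\le0)=-\frac1{2\pi i}\int_{w_0-i\infty}^{w_0+i\infty}e^{K(w)}\frac{dw}w=-\frac1\pi\int_\Gamma u\,d\alpha=\frac1\pi\int_0^{u_0}(\pi-\alpha(u))\,du.
\end{equation}

Fix $\alpha\in(0,\pi)$, and put $q(t):=|1-te^{i\alpha}|^2$. Differentiating in $\rho$ shows that
$$\Img k(\rho e^{i\alpha})=\frac{\sin\alpha}2\int_0^\rho\Big(\frac1{q(t)}-z^2\Big)dt,$$
$$h_\alpha(\rho):=\operatorname{Re}k(\rho e^{i\alpha})-\cot\alpha\,\Img k(\rho e^{i\alpha})=-\int_0^\rho\frac{t\,dt}{2q(t)}.$$
The first expression is positive up to its unique positive zero $\rho(\alpha)$, which decreases as $z$ increases. Put $u_1(\alpha):=\exp h_\alpha(\rho(\alpha))$; this increases with $z$. When $m=1$, the curve $\Gamma$ meets each ray exactly once, and $u_1$ is the inverse of $\alpha(u)$. Thus $u_1$ is increasing in $\alpha$, and $\int_0^\pi u_1=\pi\Psi(z)$ by \eqref{area}.

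For general $m$, let $w=\rho e^{i\alpha}\in\Gamma$. Since $\sum\Img k(\mu_jw)=0$, we have $\mu_1\rho\ge\rho(\alpha)$. Hence
$$K(w)=\sum h_\alpha(\mu_j\rho)\le\log u_1(\alpha)+\sum_{j\ge2}h_\alpha(\mu_j\rho).$$
The last sum is never positive. If $\alpha\le\pi/3$, then $q\le1$ on $[0,1]$, so $\rho(\alpha)\ge1$ and the last sum is at most $-\theta/4$.

Consequently the region $\{(u,\alpha):\alpha(u)<\alpha<\pi\}$ lies in $\{u\le u_1(\alpha)\}$, and its part with $\alpha\le\pi/3$ lies in $\{u\le e^{-\theta/4}u_1(\alpha)\}$. By \eqref{area},
$$\P(Q\le0)\le\Psi(z)-\frac{1-e^{-\theta/4}}\pi\int_0^{\pi/3}u_1(\alpha)\,d\alpha.$$
The integral is at least its value for $z=z_0$, and the lemma follows.
\end{proof}

We turn to Lemma~\ref{dominant}. By \eqref{hyp}, $\liminf p\ge\Psi(z_*)$. Call an index $j\ge1$ \emph{light} if $|v_j|^2\le\sqrt r$, and let $L$ be the number of other indices $j\ge1$. Write $X=X'+Y$, where $X'$ is the sum over the light indices. Let $\mathsf G$ be the Gram matrix of the light vectors, with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$, and let $\mathsf I$ be the identity. Put
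$$\cE':=\operatorname{tr}(\mathsf G-\mathsf I),\qquad\Lambda:=D+\cE'+\|\mathsf G-\mathsf I\|_{HS}\gg r.$$
For a fixed vector $x$, the polynomial $f_x:=|X'+x|^2-\Delta^2$ has mean $D+\cE'+|x|^2-L$ and variance $O(\Lambda^2+\Lambda|x|^2)$. So $\P(f_x\le0)\to0$ if $|x|^2/(\Lambda+L)\to\infty$.

It follows that $L=o(\Lambda)$. Indeed, if $L\gg\Lambda$ along a subsequence, then Lemma~\ref{halasz}, rescaled by $r^{1/4}$, gives $\P(|Y|^2\le r^{1/4}L)\ll L^{-1/2}+r^{-1/8}$. This would imply $p\to0$.

Pass to a subsequence along which $D/\Lambda\to\delta$, $\cE'/\Lambda\to\eta$ and $\lambda_j/\Lambda\to\mu_j$ for each $j\ge1$. Define $\mu_0\ge0$ by
$$\Big(\tfrac12\mu_0^2+\sum_{j\ge1}\mu_j^2\Big)^{1/2}=1-\delta-\eta.$$

Suppose that $|x|^2\ll\Lambda$. Then $\|\partial_jf_x\|_2^2\ll\Lambda\sqrt r=o(\Lambda^2)$ for each light $j$. We use the invariance principle \cite{Rot,MOO}: for multilinear polynomials of bounded degree and variance with $\max_j\|\partial_jf\|_2\to0$, replacing the signs by standard normals does not change the limit law. After this replacement in $f_x$, we add $\sum(|v_j|^2-1)(g_j^2-1)$, which has variance at most $2\sqrt r\cE'=o(\Lambda^2)$. Diagonalizing the result gives
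$$\sum(\lambda_j-1)(g_j^2-1)+2\sum\sqrt{\lambda_j}\,x_jg_j+|x|^2+D+\cE'-L,\qquad\sum x_j^2\le|x|^2.$$
Apply the central limit theorem to the tail of the first sum; the tail of the second is negligible. Every subsequential limit law of $f_x/\Lambda$ then has the form
$$Q_x=\sum_{j\ge1}\big((\sqrt{\mu_j}g_j+\gamma_j)^2-\mu_j\big)+\mu_0g_0+\kappa+\delta+\eta,$$
where $\kappa\ge0$ and $\kappa+\sum\gamma_j^2=\lim|x|^2/\Lambda$. This law has no atom at $0$, and it stochastically dominates the law $Q_0$ obtained for $x=0$. Averaging over $x=Y$, we get $\P(Q_0\le0)\ge\Psi(z_*)$.

If $z_*<1$, then $D\sim(1-z_*^2)n$ and $\sum\lambda_j\le n+\cE'\ll\Lambda$. In this case $\mu_0=0$, $\sum\mu_j<\infty$ and $\delta\ge(1-z_*^2)(\sum\mu_j-\eta)$. So, for every value of $z_*$,
$$Q_0\ge\sum_{j\ge1}\mu_j(g_j^2-z_*^2)+\mu_0g_0+z_*^2\eta.$$
The $\mu_j$, $j\ge0$, are not all zero, since otherwise $Q_0=1$. We apply Lemma~\ref{gauss} after truncating the series and approximating $\mu_0g_0$ by $\mu_0(2m)^{-1/2}$ times a sum of $m$ independent copies of $g^2-1$. It shows that $\P(Q_0\le0)<\Psi(z_*)$ unless $\mu_0=\mu_2=0$. Hence $Q_0=\mu_1(g_1^2-1)+\delta+\eta$ with $\mu_1>0$, and necessarily $\eta=0$ and $\delta=(1-z_*^2)\mu_1$.

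Now $Q_x=(\sqrt{\mu_1}g_1+\gamma_1)^2-z_*^2\mu_1+\kappa+\sum_{j\ge2}\gamma_j^2$. So $\P(Q_x\le0)<\Psi(z_*)$ unless $|x|^2=o(\Lambda)$. Therefore $|Y|^2/\Lambda\to0$ in probability. By hypercontractivity and the Paley--Zygmund inequality, $\E|Y|^2=o(\Lambda)$. In particular $\cE=o(\Lambda)$.

The covariance matrices of $X$ and $X'$ differ by a positive semidefinite matrix of trace $o(\Lambda)$. Their ordered eigenvalues thus differ by $o(\Lambda)$ in total, and $\sigma^2\sim\mu_1\Lambda$. The Gram matrix $\mathsf G_W$ of the $w_j$ has the same spectrum as that of $v_0,\dots,v_n$, with the top eigenvalue replaced by $0$. Since $\mu_0=\mu_2=0$ and $L=o(\Lambda)$, we get
$$\Var|W|^2\le2\|\mathsf G_W-\mathsf I\|_{HS}^2=o(\Lambda^2).$$
Finally $D/\sigma^2\to\delta/\mu_1=1-z_*^2$. This proves Lemma~\ref{dominant}.

\section{Proof of Lemmas \ref{ode} and \ref{decay}}\label{fouriersec}

For Lemma~\ref{ode} we use Tikhomirov's method \cite{Tik}. Put $P:=uA+f$, $\psi(u):=\E e^{iP}$ and $d_j:=\partial_jP=ua_j+\partial_jf$. Averaging over $\xi_j$ gives
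$$|\E(\xi_j-id_j)e^{iP}|\le\E|\sin d_j-d_j\cos d_j|\le\E|d_j|^3.$$
Since $\psi'(u)=i\sum a_j\E\xi_je^{iP}$, it follows that
$$\psi'(u)+\sigma^2u\psi(u)\ll\E\Big|\sum a_j\partial_jf\Big|+|u|^3\sum a_j^4+\sum|a_j|\,\E|\partial_jf|^3.$$
Multiplying by $e^{\sigma^2u^2/2}$ and integrating proves the lemma.

For Lemma~\ref{decay} we use a splitting argument familiar from the theory of $U$-statistics \cite{BGZ}. We may assume that $R:=\Theta(t)/(1+t^2\|Z\|_2^2)\ge1$. Put $\delta:=R^{-1/2}/(1+t^2\|Z\|_2^2)$. Independently, assign each index to one of $8q$ classes, with probability $\delta/8q$ each, or else to no class. Let $Z_1$ consist of the monomials of $Z$ that meet some class.

The expected value of $\|tZ_1\|_2^2$ is at most $2R^{-1/2}$. For each class, the product of $|\cos(a_jt)|$ over that class has expectation at most $\exp(-\sqrt R/16q)$, because $1-|\cos x|\ge\frac12\sin^2x$. By Markov's inequality we can fix an assignment for which $\|tZ_1\|_2^2\le4R^{-1/2}$ and all these products are $O_q(R^{-q})$.

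Replace $e^{itZ_1}$ by its Taylor polynomial of degree $4q-1$. The error is at most $\E|tZ_1|^{4q}\ll_qR^{-q}$. Split $Z_1$ into $O_q(1)$ pieces according to which classes, at most two, each monomial meets. A product of fewer than $4q$ pieces misses some class, and $Z-Z_1$ misses all classes. Averaging first over the missing class, and then using hypercontractivity, bounds each term of the expansion by $O_q(R^{-q})$. This proves the lemma.

\section{Proof of Lemmas \ref{halasz} and \ref{slice}}\label{aux}

For Lemma~\ref{halasz}, let $\mathbf g$ be a standard Gaussian vector in $\R^d$. We have
$$1_B(x)\ll e^{-|x-x_B|^2/2\rho^2}=\E e^{i\langle\mathbf g,x-x_B\rangle/\rho},$$
and so
$$\P(X_V\in B)\ll\E\prod_j\big|\cos(\langle\mathbf g,v_j\rangle/\rho)\big|.$$
Let $Y$ be normal with any mean and with standard deviation at least $\lambda$, where $0<\lambda\le1$. Its density modulo $\pi$ is $O(1/\lambda)$, so $\E|\cos Y|^k\ll1/(\lambda\sqrt k)$. H\"older's inequality over the $n$ vectors gives the first claim.

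For the second claim, discard the unpaired vectors and apply H\"older's inequality over the $k$ pairs $(v,v')$. Conditionally on $\langle\mathbf g,v\rangle$, the variable $\langle\mathbf g,v'\rangle$ has standard deviation at least $\sin\eta$. So each pair gives $O(\rho/\sqrt k)\cdot O(\rho/(\eta\sqrt k))$, as required.

Lemma~\ref{slice} is a form of hypercontractivity on a slice of the cube (compare \cite{LY}), and we give a direct proof. Let $S:=\sum_I\xi_j$, and let $e_k$ be the elementary symmetric polynomials in $(\xi_j)_{j\in I}$. If $P$ has degree at most $8$, symmetrization gives
$$\E(P\mid S)=\sum_{k=0}^8\binom Mk^{-1}\E(Pe_k)\,e_k.$$
The recurrence $(k+1)e_{k+1}=Se_k-(M-k+1)e_{k-1}$ shows that $e_k\ll M^{k/2}$ when $S=\ell$. Also $k\E(Pe_k)=\E(e_{k-1}\partial P)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{sym}
\E_\ell P\ll\|P\|_2,\qquad\E_\ell P-\E P\ll M^{-1/2}\|\partial P\|_2.
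\end{equation}

To prove (a), assume that $\E f=0$. Then $\partial(f^2)=2f\partial f-2\sum_I\xi_j(\partial_jf)^2$ has norm $O(\|f\|_2\|\partial f\|_2+\|f\|_2^2)$. Applying \eqref{sym} to $f$ and to $f^2$ gives (a).

To prove (b), let $P=\lambda+\sum\lambda_j\xi_j$ be affine. Then
$$\partial\big((S-\ell)P\big)=MP+(S-\ell)\sum_I\lambda_j-2\sum_I\lambda_j\xi_j.$$
This linear map of affine functions is injective for $M\ge3$, and hence surjective. By subtracting a suitable $(S-\ell)P$ and a constant from $f$, we may therefore assume that $\partial f=0$ and $\E f=0$.

Now \eqref{sym} and (a) give $\E_\ell f=0$, $\E_\ell f^2\asymp\|f\|_2^2$ and $\E_\ell f^4\ll\|f\|_2^4$. By H\"older's inequality, $\E_\ell\max(f,0)=\frac12\E_\ell|f|\gg\|f\|_2$. The Paley--Zygmund inequality for $\max(f,0)$ completes the proof.

\end{document}
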